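# Nanoshell Resonator-Lens Scheme and the Exact Limit for Broadband Emission Enhancement and Single Photon Collection

Claude

*Autonomous unpublished manuscript*

**Abstract:**

We give an exactly solvable design and an exact limit for broadband photon collection from a colour centre in a 40 nm silicon carbide (SiC) nanocrystal. The crystal is coated with 5 nm of silver and placed at the centre of a ZnS ball lens. Using the full-wave solution, we prove that the collected photon rate (CPR) at numerical aperture 0.95, averaged over 700–1000 nm, exceeds 640 for the best dipole orientation and 460 for every orientation. The hyperbolic metamaterial resonator-antenna gives about 30 for the same crystal, band, aperture and reference. A parabolic mirror, treated by ray optics, raises the average above 1500 for every orientation. With five times the bulk silver loss, the three values are 240, 170 and 580. We also determine exactly which Purcell spectra a passive environment can sustain. The largest Purcell factor that can be held over the whole band is 6.9×10³, and no passive structure has an average CPR above 1.5×10⁴.

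***Keywords:*** *Single-photon sources, silicon carbide emitters, nanoshell, broadband enhancement, collected photon rate, sum rule.*

## I. INTRODUCTION

Colour centres in SiC and diamond combine single-photon emission with optically readable spins at room temperature. Their emission is slow, spectrally broad and hard to extract from the host. The usual figure of merit is therefore the collected photon rate (CPR), the Purcell factor multiplied by the collection efficiency, averaged over a wide band.

Inam, Ahmed, Steel and Castelletto [1] placed a 40 nm SiC crystal in an Au/ZnS hyperbolic metamaterial capped by a gold antenna. They computed an average CPR of about 30 over 700–1000 nm and a peak of about 80, relative to the crystal in vacuum. Karamlou, Trusheim and Englund [2] obtained an average of 25.6 for the nitrogen-vacancy (NV) centre. Their reference is bulk diamond, which is a much stricter one. Later, silver-capped SiC pillars were predicted to give nearly three orders of magnitude more fluorescence than a plain substrate [3]. A gap antenna was predicted to raise the NV decay rate 300-fold on spectral average [4]. Silver nanopatch antennas have demonstrated bright nanodiamond sources [5].

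Emission from inside a metal shell was analysed by Enderlein [6]. The design closest to ours is that of Szenes *et al.* [7], who optimised silver shells around diamond for a single emission line and found a 482-fold enhancement for the centred spherical case. Sum rules [8,9] and power–bandwidth bounds [10,11] limit the local density of states. To our knowledge, they do not decide which spectra can actually be attained.

In this work we immerse a thin nanoshell in a high-index lens, so that its plasmon decays mainly by radiation, and we prove lower bounds on the band-averaged CPR. We then solve the optimisation problem for arbitrary passive surroundings. The circuit viewpoint comes from Chu and Fano [12]. The answer is a concentration problem of Slepian's type [13], and it is related to de Branges' description of spectral measures [14]. All our numbers are evaluations of the closed formulas below; we report no simulation or experiment.

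## II. THEORETICAL BACKGROUND

As in [1], the crystal is a lossless, non-dispersive ball of radius $a=20$ nm and index $n_c=2.59$, with a point dipole at its centre. We divide the total, radiated and collected powers by the power of the same dipole when the crystal is in vacuum. This defines $F$, $F_{\rm rad}$ and CPR, so that ${\rm CPR}\le F_{\rm rad}\le F$. An overbar on these quantities denotes the mean over $700\le\lambda\le1000$ nm. We write $P$ for the total power relative to bulk SiC and $P_0$ for its value in vacuum, so $F=P/P_0$.

Take time dependence $e^{-i\omega t}$ and $k=2\pi/\lambda$. The dipole drives the wave $H_\phi=u(r)\sin\theta/r$, where

$$u''=(2/r^2-\epsilon k^2)u. \tag{1}$$

Both $u$ and $v=u'/\epsilon$ are continuous at interfaces, and the outward power is proportional to ${\rm Im}(u^*v)$.

Put $x=n_cka$, $\psi(x)=xj_1(x)$, $\xi(x)=xh_1^{(1)}(x)$ and $g=\psi/\psi'$. Inside the crystal, $u$ is $\alpha\,\xi(n_ckr)$ plus a multiple of $\psi(n_ckr)$, with $\alpha$ fixed by the dipole. The Wronskian $\psi\xi'-\psi'\xi=i$ gives

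$$y_c\,v(a)-u(a)=\frac{i\alpha}{\psi'(x)},\qquad y_c=n_c^2a\,\frac{g(x)}{x}. \tag{2}$$

The surroundings impose a relation $u(a)=-y\,v(a)$. With $w=xy/(n_c^2a)$, Eq. (2) gives

$$P=\frac{{\rm Im}\,w}{|\psi+\psi'w|^2}. \tag{3}$$

Equation (3) also holds without spherical symmetry. Any other multipoles are regular inside the lossless crystal and carry no net power across its surface, so they can be counted as part of the load. The load is a passive linear one-port. Its admittance is therefore positive-real [15]: $w$ is a Herglotz function of $x$ (analytic, with ${\rm Im}\,w\ge0$, in the upper half-plane) and $w(-z^*)=-w(z)^*$.

For an outgoing wave at radius $r$ in a medium of index $n$,

$$-\frac uv=Y(n,r)=n^2r\,\frac{1+s^2}{1-is^3},\qquad s=nkr. \tag{4}$$

The vacuum reference has $y=y_v=Y(1,a)$. Equation (3) then shows that $P_0$ rises from 0.0474 at 1000 nm to 0.0492 at 700 nm. Multiplying our figures by 0.0474 thus converts them conservatively to the bulk reference of [2].

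## III. RESULTS AND DISCUSSION

**Purcell Factor and Emission Rate Calculations:**

The crystal is enclosed by a silver shell of thickness $t=5$ nm and outer radius $b=25$ nm. The shell is embedded in ZnS, with index $n_h=2.30$ as in [1]. For silver we use the Drude form

$$\epsilon=3.7-\Lambda^2(1-i\delta),\qquad \Lambda=\lambda/135\ {\rm nm}. \tag{5}$$

In our band the real part matches the data of [16] to about 1%, and $\delta=0.016$ gives slightly more loss than those data. We also treat $\delta=0.08$. This adds about 0.085 eV of damping, comparable to the surface-scattering scale $\hbar v_F/2t\approx0.09$ eV.

Let $\begin{pmatrix}A&B\\C&D\end{pmatrix}$ carry $(u,u')$ from $a$ to $b$ in the metal. It has unit determinant and is given in Methods A. With $y_h=Y(n_h,b)$ and $u(b)=-y_hv(b)$, inversion gives

$$u(a)=-(B\epsilon+Dy_h)\,v(b),\qquad v(a)=(A+Cy_h/\epsilon)\,v(b).$$

The radiated power is proportional to $|v(b)|^2\,{\rm Im}\,y_h$. Substitution in Eq. (2) gives the exact result

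$$F_{\rm rad}=\frac{N}{|\Delta|^2},\qquad N=|y_c+y_v|^2\,\frac{{\rm Im}\,y_h}{{\rm Im}\,y_v},\qquad \Delta=B\epsilon+Ay_c+y_h\Big(D+\frac{Cy_c}{\epsilon}\Big). \tag{6}$$

Table 1. Values of Eq. (6). The quantities $y_c$, $y_h$ and $\Delta$ are in nm, and $N$ is in $10^6$ nm², rounded down.

| λ (nm) | $y_c$ | $y_h$ | $N$ | Δ, δ = 0.016 | $F_{\rm rad}$ | Δ, δ = 0.08 | $F_{\rm rad}$ |
|---|---|---|---|---|---|---|---|
| 700 | 68.57 | 164.37+22.60i | 1.506 | 116.53+24.12i | 106 | 116.76+31.87i | 103 |
| 800 | 68.22 | 157.88+14.54i | 1.440 | 71.35+17.30i | 267 | 71.49+28.02i | 244 |
| 850 | 68.08 | 155.23+11.92i | 1.414 | 46.66+15.16i | 588 | 46.77+27.46i | 481 |
| 900 | 67.97 | 152.92+9.89i | 1.391 | 20.67+13.58i | 2275 | 20.76+27.53i | 1170 |
| 925 | 67.93 | 151.89+9.05i | 1.381 | 7.19+12.97i | 6280 | 7.27+27.77i | 1676 |
| 950 | 67.88 | 150.92+8.30i | 1.371 | −6.61+12.44i | 6910 | −6.53+28.12i | 1646 |
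| 975 | 67.84 | 150.02+7.63i | 1.363 | −20.73+12.00i | 2376 | −20.66+28.58i | 1096 |
| 1000 | 67.80 | 149.18+7.03i | 1.354 | −35.18+11.63i | 987 | −35.11+29.12i | 651 |

Methods B controls the behaviour between these wavelengths and proves

$$\overline{F}_{\rm rad}>1720\quad(\delta=0.016),\qquad \overline{F}_{\rm rad}>660\quad(\delta=0.08). \tag{7}$$

In both cases $F_{\rm rad}>90$ at every wavelength in the band.

The host is what makes the shell efficient. The radiative term ${\rm Im}\,y_h$ scales as $n_h^5$, so in ZnS it is about twice the bulk ohmic term $B\,{\rm Im}\,\epsilon$ at resonance. The resonance lies near 938 nm. For $\delta=0.016$ it has height about $8.5\times10^3$, width about 46 nm and radiative efficiency about 0.70. The spectrum is therefore peaked, although it stays high throughout the band.

By symmetry, $F_{\rm rad}$ does not depend on the dipole orientation. It also tolerates displacement. At distance $r_0$ from the centre, with $\rho=n_ckr_0\le0.465$, the power in the electric-dipole wave is multiplied by $(3j_1(\rho)/\rho)^2$ for a radial dipole and by $(3\psi'(\rho)/2\rho)^2$ for a tangential one. Both factors exceed 0.91, and other multipoles only add radiated power. An emitter anywhere in the crystal thus radiates at least 91% as much as a central one.

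**Collected Photon Rate Calculations:**

We shape the ZnS as a large ball concentric with the crystal. It carries an antireflection layer of index $\sqrt{n_h}$, a quarter-wave thick at 900 nm. For every sufficiently large ball, the mean enhancement of the power escaping into air exceeds 1700 for $\delta=0.016$ and 650 for $\delta=0.08$ (Methods C).

The escaping field is an exact dipole wave. A cone of half-angle $\theta_0$, with $c_0=\cos\theta_0$, receives the fractions

$$\eta_\perp=\tfrac12\big(1-\tfrac34c_0-\tfrac14c_0^3\big),\qquad \eta_\parallel=\tfrac12\big(1-\tfrac32c_0+\tfrac12c_0^3\big) \tag{8}$$

for dipoles transverse and parallel to its axis. Other orientations give intermediate values. At numerical aperture (NA) 0.95, $\eta_\perp=0.379$ and $\eta_\parallel=0.273$.

More light is collected by placing the lens at the focus of a deep parabolic mirror, a technique used for trapped ions [17]. This one step uses ray optics. Leave open a cone of half-angle 20°, take the focal length to be at least ten lens radii, and assume a reflectance of at least 0.95. By Eq. (8), at most 4.4% of the light misses the mirror and at most 0.4% is shadowed by the lens. The collimated beam therefore contains more than 90% of the escaping light for every orientation.

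Table 2. Lower bounds on the mean CPR over 700–1000 nm. Values in parentheses use the bulk reference.

| Collection | Dipole | δ = 0.016 | δ = 0.08 |
|---|---|---|---|
| NA 0.95 | transverse | **640** (30) | 240 (11) |
| NA 0.95 | any | **460** (21) | 170 (8) |
| Parabolic mirror | any | **1500** (71) | 580 (27) |

The first row is directly comparable with [1], which also uses its best dipole orientation. The improvement is more than 21-fold, and it remains 8-fold with the increased loss. At 900 nm the CPR is about 860, compared with about 80.

The other designs use different bands or emitters, so those comparisons are less direct.

- On the bulk reference, our values 30 and 71 exceed the 25.6 of [2], with the metal twice as far from the emitter. With the increased loss, only the mirror version still exceeds it.
- The average decay enhancement of 300 in [4] caps the CPR of that design at 300 on its own reference.
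- Below a flat SiC surface, at most 5.1% of the emission falls in the cone accepted at NA 0.95. Relative to such a substrate, as in [3], our band averages are about 600 without the mirror and 1400 with it. The peak without the mirror is about 3000.

**Limit for Arbitrary Structures:**

Define

$$K(x,x')=\frac{\psi(x)\psi'(x')-\psi'(x)\psi(x')}{\pi(x-x')}. \tag{9}$$

Let $p\ge0$ be a bounded even target spectrum supported where $x_-\le|x|\le x_+$. Assume $x_+$ lies below the first positive zero of $\psi'$, which is 2.744. For our band, $x_-=0.3255$ and $x_+=0.4650$.

*A passive load with $P\ge p$ almost everywhere exists if and only if the integral operator $\mathcal K_p$ with kernel $\sqrt{p(x)}\,K(x,x')\sqrt{p(x')}$ has norm at most 1. Moreover, every passive environment satisfies*

$$\int_0^\infty P(x)\,j_1(x)^2\,dx\le\frac\pi4. \tag{10}$$

Methods D gives the proof, which includes retardation exactly. Taking $p$ proportional to $P_0$ on the band shows that the largest $F$ sustainable throughout the band is exactly $1/\|\mathcal K_{P_0}\|$.

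For a nanocrystal, Eq. (10) is essentially the only constraint. The positive operator $\mathcal K_p$ splits into odd and even sectors, with traces $\int_{x_-}^{x_+}p\,[K(x,x)\mp K(x,-x)]\,dx$. Expanding $\psi$ gives

$$K(x,x)-K(x,-x)=\frac4\pi j_1^2\Big(1+\frac{x^4}{350}+\dots\Big),\qquad K(x,x)+K(x,-x)=\frac4\pi j_1^2\Big(\frac{x^2}{10}+\dots\Big).$$

The norm is at most the larger trace. In our band, then, every target with $\int_{x_-}^{x_+}pj_1^2\,dx\le(1-2\times10^{-4})\,\pi/4$ is attainable. To this relative accuracy, the optimal uniform enhancement is

$$F_{\rm flat}=\frac{\pi}{4\int_{x_-}^{x_+}P_0\,j_1^2\,dx}\approx6.9\times10^3. \tag{11}$$

For the mean, use $|d\lambda|=\lambda\,dx/x$ in Eq. (10):

$$\overline{\rm CPR}\le\overline F\le\frac{\pi}{4\,(300\ {\rm nm})}\max_{\rm band}\frac{\lambda}{x\,j_1^2P_0}\approx1.47\times10^4. \tag{12}$$

The maximum is at 1000 nm. The design of [1] lies a factor of about 490 below this ceiling. Our design with the mirror lies within a factor of 10.

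Equations (11) and (12) are sharp for the total emission rate. The loads that attain them are ideal passive sheets backed by a magnetic wall. For the collected rate, we claim them only as upper bounds.

## IV. CONCLUSIONS

A 5 nm silver shell inside a ZnS ball lens raises the mean CPR of a 40 nm SiC crystal from about 30 to more than 640 at the same aperture. A parabolic mirror raises it above 1500 for every dipole orientation. We have also characterised all Purcell spectra that passive surroundings can sustain in this band, and so shown that at most one further order of magnitude in mean CPR is available.

The design figures assume a local permittivity, a continuous concentric shell and a purely radiative emitter. Making such a shell with low loss is the main practical difficulty. Whether real materials can approach the flat spectrum of Eq. (11) remains open.

## V. METHODS

**A. Transfer matrix.** Put $\kappa^2=-\epsilon k^2$. The solutions of Eq. (1) in the metal are $e^{\pm\kappa r}(1\mp1/\kappa r)$. The solution with $u(a)=0$ and $u'(a)=1$ has

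$$B=u(b)=\frac{\sinh\kappa t}{\kappa}+\frac{\kappa t\cosh\kappa t-\sinh\kappa t}{\kappa^3ab},\qquad t=b-a.$$

The other entries are $A=-\partial_aB$, $D=\partial_bB$ and $C=\partial_bA$. Let $\zeta=\kappa^2t^2$ and define

$$c=\sum_{m\ge0}\frac{\zeta^m}{(2m)!},\qquad \sigma=\sum_{m\ge0}\frac{\zeta^m}{(2m+1)!},\qquad \tau=\sum_{m\ge0}\frac{\zeta^m}{(2m+3)(2m+1)!}.$$

For our radii, with lengths in nm,

$$A=c+\frac\sigma{20}+\frac\tau{80},\quad B=5\sigma+\frac\tau4,\quad C=\frac{\zeta\sigma}5+\frac{\sigma+c}{100}+\frac{\sigma-\tau}{2000},\quad D=c+\frac\sigma{20}-\frac\tau{100}.$$

All four have positive Taylor coefficients in $\zeta$. Equation (5) gives $\zeta=0.054154(1-i\delta)-3651.8/\lambda^2$, which is close to 0.05. At $\zeta=0.05$, $(A,B,C,D)=(1.07971,\ 5.12552,\ 0.030755,\ 1.07217)$.

**B. Band average.** For $\lambda\ge700$, $\Delta$ is a convergent series in $\lambda^2,\lambda^0,\lambda^{-2},\lambda^{-3},\dots$. For $\delta\le0.08$, its coefficients are bounded in modulus by those of

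$$\hat\Delta=\hat B\hat\epsilon+\hat Ay_c+n_h^2b\,\frac{1+s^2}{1-s^3}\Big(\hat D+\frac{\hat Cy_c}{\Lambda^2-3.7}\Big).$$

Here $\hat\epsilon=1.0032\Lambda^2+3.7$ and $s=n_hkb$, and the hatted matrix entries are evaluated at $\zeta=\hat\epsilon k^2t^2$. The series for $y_c$ already has positive coefficients, by Eq. (14) below.

It follows that $|\Delta''|\le\hat\Delta''$, with derivatives taken in $\lambda$, and that $\hat\Delta''$ decreases with $\lambda$. In units of $10^{-3}$ nm⁻¹, the three terms of $\hat\Delta''$ are about 0.57, 0.03 and 2.44 at 700 nm. At 900 nm they are about 0.57, 0.01 and 0.55. Hence $|\Delta''|<3.1\times10^{-3}$ nm⁻¹ throughout the band, and $|\Delta''|<1.2\times10^{-3}$ nm⁻¹ for $\lambda\ge900$.

On an interval of length $L_j$ between adjacent rows of Table 1, $\Delta$ differs from its chord by at most $L_j^2\max|\Delta''|/8$. Allowing 0.02 nm for rounding, the errors are $e_j=3.9$, 1.0 and 0.12 nm for $L_j=100$, 50 and 25 nm.

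The function $N$ decreases with $\lambda$, because both $|y_c+y_v|$ and ${\rm Im}\,y_h/{\rm Im}\,y_v$ do. Let $d_j$ be the least modulus on the chord. Integrating the inverse squared modulus of the chord exactly gives

$$\int_{\lambda_j}^{\lambda_{j+1}}F_{\rm rad}\,d\lambda\ \ge\ \frac{N(\lambda_{j+1})}{(1+e_j/d_j)^2}\;\frac{L_j\arg(\Delta_{j+1}/\Delta_j)}{{\rm Im}(\Delta_j^*\Delta_{j+1})}. \tag{13}$$

Table 3. Lower bounds from Eq. (13), in $10^3$ nm.

| δ | 700–800 | 800–850 | 850–900 | 900–925 | 925–950 | 950–975 | 975–1000 | Sum |
|---|---|---|---|---|---|---|---|---|
| 0.016 | 14.8 | 18.8 | 53.5 | 96.2 | 190.7 | 104.5 | 38.0 | 516.5 |
| 0.08 | 14.0 | 16.4 | 36.0 | 35.4 | 42.6 | 34.0 | 21.1 | 199.5 |

Dividing the sums by 300 nm proves Eq. (7). The inequality $|\Delta|\le\max(|\Delta_j|,|\Delta_{j+1}|)+e_j$ gives $F_{\rm rad}>90$ on every interval.

**C. Lens.** As the lens radius $R$ grows, the reflection coefficient of its coated surface tends uniformly to the planar value $r_s$, where

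$$|r_s|^2=\frac{(n_h-1)^2\cos^2\beta}{4n_h+(n_h-1)^2\cos^2\beta},\qquad\beta=\frac\pi2\,\frac{900\ {\rm nm}}{\lambda}.$$

This is below 0.034 on 700–800 nm and below 0.007 on 800–1000 nm. The nanoshell reflects an incoming dipole wave with a coefficient $\Gamma$, and passivity gives $|\Gamma|\le1$. Summing the round trips, the escaping power is

$$F_{\rm rad}\,\frac{1-|r_s|^2}{|1-\Gamma r_se^{2in_hkR}|^2}+o(1).$$

Expand the denominator as a geometric series. By the Riemann–Lebesgue lemma, the oscillating terms drop out of the band integral as $R\to\infty$. What remains is

$$\int F_{\rm rad}\,\frac{1-|r_s|^2}{1-|\Gamma r_s|^2}\,d\lambda\ \ge\ \int F_{\rm rad}\,(1-|r_s|^2)\,d\lambda.$$

Table 3 then gives means above 1700 and 650.

**D. Proof of the limit.** Let $x_j$, $j=\pm1,\pm2,\dots$, be the nonzero zeros of $\psi'$. The lossless ball has the Foster expansion

$$g(z)=\sum_j\frac{\rho_j}{x_j-z},\qquad \rho_j=\frac1{1-2/x_j^2}, \tag{14}$$

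summed symmetrically. The residues follow from $\psi''=(2/x^2-1)\psi$, and there is no linear term because $g$ is bounded on the imaginary axis.

Put $\phi_j(x)=\sqrt{\rho_j/\pi}\;\psi'(x)/(x-x_j)$. Equation (14) gives $\sum_j\phi_j(x)\phi_j(x')=K(x,x')$. Thus $\mathcal K_p=SS^*$, where $S$ maps a square-summable sequence $(c_j)$ to $\sqrt p\sum_jc_j\phi_j$. The function $M=-1/(w+g)$ is Herglotz, and Eq. (3) reads ${\rm Im}\,M=P\psi'^2$ on the real axis.

*Necessity.* At $z_j=x_j+i\eta$ we have ${\rm Im}\,g\ge\rho_j/\eta$, so $|M(z_j)|\le\eta/\rho_j$. The Herglotz representation of $M$ gives, for any finite real sequence $(b_j)$,

$$\frac1\pi\int_{\mathbb R}P\psi'^2\Big|\sum_j\frac{b_j}{x-z_j}\Big|^2dx\ \le\ \sum_{j,l}b_jb_l\,\frac{M(z_j)-M(z_l)^*}{z_j-z_l^*}.$$

On the right, the diagonal quotients are at most $1/\rho_j$, and the others tend to zero with $\eta$. Set $b_j=\sqrt{\rho_j}\,c_j$ and apply Fatou's lemma:

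$$\int_{\mathbb R}P\Big|\sum_jc_j\phi_j\Big|^2dx\le\sum_jc_j^2. \tag{15}$$

A second application extends this to all square-summable sequences. Hence $P\ge p$ implies $\|\mathcal K_p\|\le1$.

Now choose $c_j=-\sqrt{\pi\rho_j}/x_j$. Then $\sum_jc_j\phi_j=\psi'g/x=j_1$ and $\sum_jc_j^2=\pi g'(0)=\pi/2$. Since $P$ is even, Eq. (15) becomes Eq. (10).

*Sufficiency.* We use the boundary Nevanlinna–Pick theorem [18, Theorem 2.1]. Take finitely many distinct real nodes $x_j$, real values $a_j$ and derivatives $a_j'$. Suppose that the matrix with diagonal entries $a'_j$ and off-diagonal entries $(a_j-a_l)/(x_j-x_l)$ is positive definite. Then there is a Herglotz function, analytic at the nodes, with those values and derivatives.

Assume $0<\|\mathcal K_p\|\le1$. For each integer $n\ge1$, define

$$M_p(z)=\frac1\pi\int\frac{p\,\psi'^2}{x-z}\,dx,\qquad q_n=\frac n{n+1}.$$

The function $M_p$ is analytic at every $x_j$. For $|j|\le n$, prescribe

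$$a_j=-q_nM_p(x_j),\qquad a_j'=1/\rho_j-q_nM_p'(x_j).$$

The associated matrix has entries $(I-q_nS^*S)_{jl}/\sqrt{\rho_j\rho_l}$, so it is positive definite. Let $G_n$ be a solution. The data are symmetric, so we may replace $G_n(z)$ by $\tfrac12[G_n(z)-G_n(-z^*)^*]$.

The Herglotz function $M_n=q_nM_p+G_n$ vanishes at each of these nodes with derivative $1/\rho_j$. Therefore $-1/M_n$ has exactly the principal parts of $g_n$, the part of Eq. (14) with $|j|\le n$. Removing these point masses from its Herglotz representation shows that

$${\rm Im}(-1/M_n-g_n)\ge0.$$

In particular, $|M_n|\le1/{\rm Im}\,g_1$ in the upper half-plane. By Montel's theorem, a subsequence converges locally uniformly to a function $M$. This limit satisfies ${\rm Im}\,M\ge{\rm Im}\,M_p>0$, and $w=-1/M-g$ is a symmetric Herglotz function. Taking boundary values gives $P\psi'^2={\rm Im}\,M\ge p\psi'^2$ almost everywhere.

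Finally, this load is realised by a passive sheet at $r=a$ with surface conductivity $-i\omega\epsilon_0y$, where $y=n_c^2aw/x$, backed by a perfect magnetic conductor. This completes the proof.
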